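\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem 2.2}
\newtheorem*{thmB}{Theorem 3.4}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Trisecant flops and the discriminant of a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a very general cubic fourfold of discriminant $d$, and let $S\subset X$ be a nodal surface whose class is not a multiple of $h^2$. We prove that if $\Bl_SX$ is weak Fano with semismall anticanonical morphism, then $d\le 62$. Equality leaves two numerical possibilities for $S$, and we analyse both. As a consequence, an admissible Hassett divisor carries a trisecant flop if and only if $d\in\{14,26,38,42\}$. The same list governs the flopping Sarkisov links from such a surface to a different smooth Fano fourfold.
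\end{abstract}

\maketitle

\section*{Introduction}

The smooth complex cubic fourfolds containing a surface not homologous to a multiple of $h^2$, where $h$ is the hyperplane class, form countably many irreducible divisors $\CC_d$ in moduli \cite{Has}. Here $d>6$ and $d\equiv0,2\pmod 6$. The discriminant $d$ is \emph{admissible} if it is not divisible by $4$, by $9$, or by an odd prime $p\equiv 2\pmod 3$. The admissible values
$$14,\ 26,\ 38,\ 42,\ 62,\ 74,\ 78,\ 86,\ 98,\ \ldots$$
are those for which there is an associated K3 surface.

Fano proved that a general cubic in $\CC_{14}$ is rational \cite{Fano}. Bolognesi, Russo and Staglian\`o extended this to all of $\CC_{14}$ \cite{BRS}, and rationality is now known to specialize in smooth families \cite{KT}. Russo and Staglian\`o then treated $\CC_{26}$, $\CC_{38}$ and $\CC_{42}$ \cite{RS1,RS2}. One construction accounts for all four cases. A surface with at most nodes is blown up, its trisecant lines are flopped, and a divisor is contracted to reach a rational Fano fourfold.

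In the other direction, the very general cubic is irrational \cite{KKPY}; see also \cite{Gue}. So is the very general member of $\CC_d$ for every sufficiently large admissible $d$ \cite{OAI}. The construction must therefore stop, but the threshold in \cite{OAI} is ineffective. We show that it stops exactly at $42$. Our main result is the following bound; the terminology is explained in Section \ref{prel}.

\begin{thmA}
Let $X$ be very general in $\CC_d$ and let $S\subset X$ be a special nodal surface. If $\Bl_SX$ is weak Fano with semismall anticanonical morphism, then $d\le62$. If $d=62$, then $S$ is rational, and its degree, sectional genus and number of nodes are $(10,2,9)$ or $(11,3,10)$.
\end{thmA}

Nothing is assumed about the degree, the Kodaira dimension or the number of nodes of $S$, nor about the generators of its ideal. By studying the two boundary cases we obtain an exact list.

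\begin{thmB}
Let $d$ be admissible and let $X$ be very general in $\CC_d$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $d\in\{14,26,38,42\}$;
\item[\rm(b)] some special nodal surface in $X$ defines a trisecant flop;
\item[\rm(c)] some special nodal surface in $X$ starts a flopping link to a smooth Fano fourfold not isomorphic to $X$.
\end{enumerate}
\end{thmB}

These results fall short of classifying the Hassett divisors of rational cubics. They do not prove any new cubic rational or irrational, because a birational map to $\PP^4$ could involve several links, antiflips, or centres with worse singularities. They show that for $d\ge 62$ a rationality proof would need a construction different from the known one.

\subsection*{Description of the contents}
In Section \ref{prel} we compute the intersection numbers on $\Bl_SX$ and deduce an inequality valid on every smooth cubic. In Section \ref{bound} we determine the cohomology of the normal bundle of $S$ and prove Theorem \ref{main}. The cohomology computation extends Fano's count of quartic scrolls, revisited in \cite{BRS}. Similar counts are carried out example by example in \cite{Nuer,RS2}; here they follow from the vanishing theorem for semismall maps \cite{EV,dCM}. Section \ref{last} deals with discriminant $62$ and ends with the known examples. The numerical use of the two-ray game follows the method of Takeuchi for threefolds \cite{Tak}; see also \cite{BL}.

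\section{Preliminary results}\label{prel}

\subsection{Blow-ups along nodal surfaces}
Let $X\subset\PP^5$ be a smooth complex cubic fourfold.

\begin{defin}
An integral surface $S\subset X$ is \emph{nodal} if each of its singular points consists of two smooth branches meeting transversally in $X$. Smooth surfaces are allowed. The surface is \emph{special} if its class is not a rational multiple of $h^2$.
\end{defin}

Let $S$ have $\delta$ nodes. Its normalization is an immersion $\nu:\widetilde S\to X$, with normal bundle $N$. We write $H$ for every pull-back of $h$, and put
$$e=H^2,\qquad k=H\cdot K_{\widetilde S},\qquad \kappa=K_{\widetilde S}^2,\qquad \chi=\chi(\OO_{\widetilde S}).$$
The sectional genus $g\ge0$ satisfies $2g-2=e+k$. From $c(T_X)=1+3h+6h^2+\cdots$ and Noether's formula we get
\begin{equation}\label{chern}
c_1(N)=3H+K_{\widetilde S},\qquad c_2(N)=6e+3k+2\kappa-12\chi,\qquad S^2=c_2(N)+2\delta .
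\end{equation}
The discriminant of $\langle h^2,S\rangle$ is $d(S)=3S^2-e^2$. Since $S^2\equiv k\equiv e\pmod 2$, we have
\begin{equation}\label{cong}
d(S)\equiv 0\pmod 6\ \text{ if }3\mid e,\qquad d(S)\equiv2\pmod 6\ \text{ otherwise.}
\end{equation}

Let $\pi:Y=\Bl_SX\to X$ have exceptional divisor $E$, and set $L=3H-E$.

\begin{lemma}\label{blowup}
The fourfold $Y$ is smooth, with $-K_Y=L$ and $\Pic Y=\mathbb ZH\oplus\mathbb ZL$. Moreover $R\pi_*\OO_Y(-E)=\II_S$, the sheaves $R^i\pi_*T_Y$ vanish for $i>0$, and there is an exact sequence
\begin{equation}\label{tangent}
0\to\pi_*T_Y\to T_X\to\nu_*N\to0 .
\end{equation}
Finally, $LH^3=9$ and
\begin{equation}\label{numbers}
\begin{aligned}
s&:=L^2H^2=27-e,\\
a&:=L^3H=81-6e+k=79-7e+2g,\\
b&:=L^4=243-27e+6k-\kappa+S^2+4\delta .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The local assertions are standard at smooth points of $S$. At a node choose analytic coordinates in which
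$$\II_S=(x_1,x_2)\cap(y_1,y_2)=(x_1,x_2)(y_1,y_2).$$
Then $\pi$ is the product of two copies of the blow-up $\beta:B\to\mathbb C^2$ of the origin. If $\mathfrak m$ is the ideal of the origin, then $R\beta_*\OO_B=\OO$, $R\beta_*(\mathfrak m\OO_B)=\mathfrak m$ and $R\beta_*T_B=\mathfrak mT_{\mathbb C^2}$. The K\"unneth formula gives the direct images and \eqref{tangent}. The divisor $E$ is irreducible, which gives $\Pic Y$.

Let $\widehat S\to\widetilde S$ be the blow-up of the $2\delta$ points over the nodes, and let $\Delta$ be its exceptional divisor. The normalization of $E$ is the bundle of lines in $N|_{\widehat S}$. The class $E$ pulls back to $-\xi+\Delta$, where $-\xi$ is the class of the tautological subbundle. Hence
$$H^3E=0,\quad H^2E^2=-e,\quad HE^3=-(3e+k),\quad E^4=c_2(N)-c_1(N)^2+6\delta .$$
Expanding powers of $L$ and using \eqref{chern} gives \eqref{numbers}.
\end{proof}

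Eliminating $\delta$ from \eqref{chern} and \eqref{numbers}, we obtain
\begin{equation}\label{A}
d(S)=b+5\kappa-24\chi+P(e),\qquad\text{where } P(e)=-e^2+39e-243 .
\end{equation}
For $e=9,\dots,15$ the values of $P$ are $27,\,47,\,65,\,81,\,95,\,107,\,117$.

\subsection{Weak Fano blow-ups}
The fourfold $Y$ is \emph{weak Fano} if $L$ is nef and big. Large multiples of $L$ then define a birational morphism $\varphi:Y\to Z$ onto a normal variety, the \emph{anticanonical morphism}. It is \emph{small} if it contracts no divisor. In dimension four it is \emph{semismall} if and only if it contracts no divisor to a curve or a point.

For a weak Fano $Y$, Kawamata--Viehweg vanishing and Lemma \ref{blowup} give
\begin{equation}\label{sections}
h^0(Y,L)=\chi(\II_S(3))=55-\chi-\frac{9e-3k}{2}+\delta .
\end{equation}
As $H$ and $L$ are nef and big, the integers $s,a,b$ are positive. The Hodge index inequalities \cite[\S1.6]{Laz} on $Y$ and on $\widetilde S$ read
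\begin{equation}\label{hodge}
1\le b\le \frac{a^2}{s},\qquad 9a\le s^2,\qquad \kappa\le\frac{k^2}{e}.
\end{equation}

\begin{prop}\label{ineq}
If $Y$ is weak Fano, then $e^2-9k=s^2-9a\ge0$ and
\begin{equation}\label{I}
d(S)+12\delta\ \le\ \frac{(e^2-9k)^2}{es}\ =\ \frac{(s^2-9a)^2}{es}.
\end{equation}
\end{prop}

\begin{proof}
The first assertion follows from \eqref{numbers} and \eqref{hodge}. By \eqref{numbers},
$$d(S)+12\delta=3b+3\kappa-729+81e-18k-e^2 .$$
Writing $a=3s+(k-3e)$, we find
$$3b\le \frac{3a^2}{s}=729-81e+18k+\frac{3(k-3e)^2}{s}.$$
Therefore
$$d(S)+12\delta\le\frac{3(k-3e)^2}{s}+\frac{3k^2}{e}-e^2=\frac{(e^2-9k)^2}{es}.\qedhere$$
\end{proof}

This already gives a bound with no generality assumption on $X$.

\begin{cor}
If a smooth cubic fourfold has a weak Fano blow-up along a nodal surface $S$, then $d(S)\le140$.
\end{cor}

\begin{proof}
Suppose $k\ge0$. If $e\le12$ or $s\le12$, then \eqref{I} gives $d(S)\le 12^3/15<116$. Otherwise $s\in\{13,14\}$ and $a\ge4$, so $d(S)\le160^2/182<141$.

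Suppose $k<0$. Then $\widetilde S$ is birationally ruled, so $5\kappa-24\chi\le21$. The inequalities $\sqrt s\le a<81-6e$ force $e\le12$. By \eqref{A} and \eqref{hodge},
$$d(S)\le 21+12e-e^2+9e^2/s<108.\qedhere$$
\end{proof}

\section{Weak Fano blow-ups of a very general cubic in \texorpdfstring{$\CC_d$}{Cd}}\label{bound}

\subsection{Fano's parameter count for an arbitrary surface}
Riemann--Roch on $\widetilde S$ and \eqref{chern} give
\begin{equation}\label{f}
f:=\chi(N)+1=14\chi-2\kappa-3g+4 .
\end{equation}
For a quartic scroll $f=2$, which is the dimension found by Fano.

\begin{thm}\label{count}
Let $X$ be very general in $\CC_d$ and let $S\subset X$ be a special nodal surface. If $Y$ is weak Fano with semismall anticanonical morphism, then
$$h^0(N)=f,\qquad h^1(N)=1,\qquad h^2(N)=0 .$$
In particular $f\ge0$.
\end{thm}

\begin{proof}
We use the following form of Akizuki--Nakano vanishing \cite{EV}, \cite[\S2.4]{dCM}. Let $V$ be smooth and projective, and let $M$ be a line bundle with a globally generated positive power that defines a semismall morphism. Then $H^q(V,\Omega_V^p\otimes M^{-1})=0$ for $p+q<\dim V$. By Serre duality,
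$$H^i(Y,T_Y)=H^{4-i}(Y,\Omega^1_Y\otimes L^{-1})^\vee=0\qquad\text{for } i\ge2 .$$
Likewise $H^2(X,T_X)=0$. The sequence \eqref{tangent} now shows that $H^2(N)=0$ and that the map
$$\rho:H^1(X,T_X)\to H^1(\widetilde S,N)$$
is surjective.

Let $\mathcal D$ be the preimage of $\CC_d$ in the space of smooth cubic hypersurfaces of $\PP^5$. Consider the pairs consisting of a cubic in $\mathcal D$ and an immersion of a smooth projective surface into it. By stratifying the Hilbert schemes of their graphs, we parametrize all these pairs by countably many smooth varieties $B_i$. By generic smoothness, a very general $X$ is a smooth point of $\mathcal D$ and a regular value of every map $B_i\to\mathcal D$.

Thus every tangent vector to $\mathcal D$ at $X$ lifts to a first-order deformation of $\nu$. The pull-back of its Kodaira--Spencer class to $H^1(\nu^*T_X)$ then comes from $H^1(T_{\widetilde S})$, so the class lies in $\ker\rho$. These classes span a subspace of codimension at most one in $H^1(T_X)$. Hence $h^1(N)\le1$.

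The obstructions to extending $\nu$ along a deformation of $X$ lie in $H^1(N)$. If this group vanished, the class of $S$ would remain algebraic on all nearby cubics, and $S$ would not be special. So $h^1(N)=1$ and $h^0(N)=\chi(N)+1$.
\end{proof}

Substituting \eqref{f} into \eqref{A} gives a second expression for the discriminant:
\begin{equation}\label{B}
d(S)=b+11\chi-\tfrac{15}{2}\,g-\tfrac52\,f+P(e)+10 .
\end{equation}
Note that $\chi$ occurs with opposite signs in \eqref{A} and \eqref{B}.

\subsection{The bound on the discriminant}

\begin{thm}\label{main}
Let $X$ be very general in $\CC_d$ and let $S\subset X$ be a special nodal surface. If $Y$ is weak Fano with semismall anticanonical morphism, then $d\le d(S)\le62$. If $d(S)=62$, then $\widetilde S$ is rational and its invariants are given by one of the following rows:
$$\begin{array}{c|cccc|ccc|c}
 & e & g & \kappa & \delta & s & a & b & h^0(L)\\ \hline
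\mathrm{(A)} & 10 & 2 & 6 & 9 & 17 & 13 & 9 & 6\\
\mathrm{(B)} & 11 & 3 & 4 & 10 & 16 & 8 & 1 & 4
\end{array}$$
\end{thm}

\begin{proof}
The lattice $H^{2,2}(X,\mathbb Z)$ has rank two and discriminant $d$. It contains $\langle h^2,S\rangle$ with finite index, so $d\le d(S)$. Assume from now on that $d(S)\ge62$.

\medskip
\textbf{Step 1.} \emph{We have $e\le15$, and $e\ge11$ if $k\ge0$.}

If $s\le10$, then \eqref{I} gives $d(S)\le s^3/e\le1000/17<62$. If $s=11$, then $a\ge4$ by \eqref{hodge}, so $d(S)\le85^2/176<62$. Hence $e\le 15$. If $k\ge0$ and $e\le10$, then $d(S)\le e^3/s\le 1000/17<62$.

\medskip
\textbf{Step 2.} \emph{We have $\chi\le1$.}

Suppose $\chi\ge2$. Then $K_{\widetilde S}$ is effective, so $k\ge0$ and $11\le e\le15$. By \eqref{I} we have $e^2-9k\ge\sqrt{62es}$, and $k\equiv e\pmod2$. Together with \eqref{hodge}, this gives the following upper bounds:
$$\begin{array}{c|ccccc}
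e & 11&12&13&14&15\\ \hline
k & 1&4&5&8&13\\
a & 16&13&8&5&4\\
b & 16&11&4&1&1\\
\kappa & 0&1&1&4&11\\
b+5\kappa+P(e) & 81&97&104&128&173
\end{array}$$
For $e\le13$, formula \eqref{A} gives $d(S)\le104-48<62$.

For $e=14$, formula \eqref{A} forces $\chi=2$. Since $a^2\ge s$, we have $k=8$ and $g=12$. Then \eqref{B} and $f\ge0$ give $d(S)\le50$.

For $e=15$ we find in the same way $\chi\le4$, $k=13$ and $g=15$. Then \eqref{B} gives $d(S)<60$. Each case contradicts our assumption.

\medskip
\textbf{Step 3.} \emph{Either $e=10$ and $g\le2$, or $e=11$ and $1\le g\le4$.}

By Step 2, \eqref{B}, \eqref{hodge} and $f\ge0$,
$$d(S)\le G_e(g):=\frac{(79-7e+2g)^2}{27-e}-\frac{15}{2}\,g+P(e)+21 .$$
The function $G_e$ is convex.

Let $e\le10$. Then $k<0$ by Step 1, so $0\le g\le e/2+1$. At the endpoints,
\begin{align*}
G_e(0)&=9+6e-e^2+\frac{(4e+2)^2}{27-e},\\
G_e\Bigl(\frac e2+1\Bigr)&=\frac{27}{2}+\frac{33}{4}e-e^2+\frac{9e^2}{27-e}.
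\end{align*}
The second value is less than $49$ for all $e\le 10$. The first is less than $54$ for $e\le8$, and less than $63$ for $e=9$. In view of \eqref{cong}, this excludes $e\le9$. For $e=10$ we have $G_{10}(3)<59$, so $g\le2$.

Let $e\ge11$. In the range allowed by \eqref{hodge}, the derivative of $G_e$ is
$$\frac{4a}{s}-\frac{15}{2}\le\frac{4s}{9}-\frac{15}2<0 .$$
The condition $a\ge\sqrt s$ gives $g\ge1,5,8,12,15$ for $e=11,12,13,14,15$ respectively. The values $G_{13}(8)$, $G_{14}(12)$ and $G_{15}(15)$ are all less than $58$, so $e\le12$.

If $e=12$, then $G_{12}(6)<61$ forces $g=5$. Thus $a=5$ and $b=1$, and \eqref{B} gives $d(S)<66$, contrary to \eqref{cong}. If $e=11$, then $G_{11}(5)<58$ forces $g\le4$.

\medskip
\textbf{Step 4.} \emph{The remaining cases.}

The divisor $H$ is ample on $\widetilde S$, and $\widetilde S\not\simeq\PP^2$ because $e$ is not a square. By the classification of extremal rays on surfaces, either $K_{\widetilde S}+H$ is nef, or $(\widetilde S,H)$ is a scroll over a curve of genus $g$.

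For a scroll $\chi=1-g$ and $\kappa=8(1-g)$, so
$$d(S)=b+16(1-g)+P(e).$$
If $(e,g)=(10,0)$, then $1\le b\le4$ and $64\le d(S)\le67$. If $(e,g)=(11,1)$, then $b=1$ and $d(S)=66$. Both contradict \eqref{cong}. In the other cases of Step 3 we get $d(S)\le56$.

Hence $(K_{\widet S}+H)^2\ge0$. With $f\ge0$ this gives
$$e+4-4g\ \le\ \kappa\ \le\ 7\chi+2-\tfrac32\,g ,$$
and so $5g\ge2e+4-14\chi$. It follows that $\chi=1$ and that $(e,g)$ is $(10,2)$, $(11,3)$ or $(11,4)$. Since $k<0$, the surface $\widetilde S$ is rational. We apply \eqref{A} and \eqref{hodge} once more.
\begin{itemize}
\item If $(e,g)=(11,4)$, then $\kappa\le2$ and $b\le6$, so $d(S)\le57$. This case does not occur.
\item If $(e,g)=(10,2)$, then $\kappa=6$ and $b\le9$, while $d(S)=b+53$. Hence $b=9$.
\item If $(e,g)=(11,3)$, then $\kappa\le4$ and $1\le b\le4$, while $d(S)=b+5\kappa+41$. By \eqref{cong}, $\kappa=4$ and $b=1$.
\end{itemize}
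In the last two cases $d(S)=62$. The values of $\delta$ and $h^0(L)$ follow from \eqref{chern} and \eqref{sections}.
\end{proof}

\section{Discriminant \texorpdfstring{$62$}{62} and the list of trisecant flops}\label{last}

We do not know whether weak Fano blow-ups of type (A) or (B) exist. We shall prove that neither type can give a construction like those of \cite{Fano,RS2}.

\begin{defin}
Let $S\subset X$ be a nodal surface.

We say that $S$ \emph{defines a trisecant flop} if $\II_S(3)$ is globally generated and the morphism given by $|L|$ is an isomorphism in codimension one between $Y$ and its image. This includes the setting of \cite{RS2}. We allow other curves besides lines to be contracted, and we allow no curve to be contracted.

We say that $S$ \emph{starts a flopping link} if $Y$ is weak Fano and $\varphi$ is small. Let $Y'\to Z$ be the flop of $\varphi$, with $Y'=Y$ when $Y$ is Fano. The nef cone of $Y'$ has an extremal ray on the side of $L$ opposite to $H$. The link \emph{goes to} a fourfold $W$ if this ray defines a divisorial contraction $\psi:Y'\to W$.
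\end{defin}

In both situations the hypothesis of Theorem \ref{main} on $Y$ holds.

\subsection{The two boundary cases}

\begin{prop}\label{caseA}
A surface of type {\rm(A)} defines no trisecant flop, and starts no flopping link to a smooth Fano fourfold.
\end{prop}

\begin{proof}
A trisecant flop would map $Y$ onto a hypersurface of degree $9$ in $\PP^5$, isomorphically in codimension one. Adjunction would give $K_Y=3L$, which is absurd.

Suppose that there is a flopping link to a smooth Fano fourfold $W$. Then $W$ has Picard number one. By Lemma \ref{blowup} we can write $\psi^*(-K_W)=\lambda M'$, where $\lambda$ is a positive integer and $M'$ is the strict transform of $M=cL-H$ for some $c\in\mathbb Q$. We keep the notation $L$ for the anticanonical class of $Y'$. We claim that
\begin{equation}\label{flop}
L^3M'=L^3M,\qquad L^2M'^2=L^2M^2,\qquad LM'^3\ge LM^3 .
\end{equation}

Take a common resolution $p:V\to Y$, $q:V\to Y'$, and put $D=p^*M-q^*M'$. Since $M'$ is nef, $D$ is effective by the negativity lemma \cite[Lemma 3.39]{KM}. Its images in $Y$ and $Y'$ have dimension at most two, and its image in $Z$ has dimension at most one. Thus $L^2D$ is numerically trivial, which proves the two equalities.

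The class $LD$ is represented by an effective $\mathbb Q$-cycle $\Gamma$ of dimension two. It has finite image in $Z$, and images of dimension at most one in $Y$ and $Y'$. Therefore
$$LM^3-LM'^3=\Gamma\cdot p^*M\cdot q^*M'=-\Gamma\cdot p^*H\cdot q^*M'\le0 .$$
This proves \eqref{flop}.

For type (A), formula \eqref{flop} becomes
$$L^3M'=9c-13,\qquad L^2M'^2=(9c-17)(c-1),$$
$$LM'^3\ge9c^3-39c^2+51c-9 .$$
The first two numbers are positive, so $c>17/9$. The Hodge index inequality $(L^2M'^2)^2\ge(L^3M')(LM'^3)$ yields
$$16c^2-140c+172\ge0 ,$$
and hence $c>7$. The difference $\lambda M'-L$ is $\psi$-exceptional, so
$$(-K_W)^4=\lambda^3\,LM'^3>9\cdot7^3-39\cdot7^2+51\cdot7-9=1524 .$$
This contradicts Hwang's theorem that $(-K_W)^4\le625$ for every smooth Fano fourfold of Picard number one \cite{Hwang}.
\end{proof}

\begin{prop}\label{caseB}
A surface of type {\rm(B)} defines no trisecant flop. If it starts a flopping link, then the link goes back to $X$.
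\end{prop}

\begin{proof}
The first assertion holds because $h^0(L)=4$.

For the second, consider $R=\bigoplus_{m\ge0}H^0(Y,mL)$. The variety $Z=\operatorname{Proj}R$ has canonical Gorenstein singularities, and $L$ descends to $-K_Z$. Kawamata--Viehweg vanishing and Serre duality give $H^i(Z,mL)=0$ for $0<i<4$ and all $m\in\mathbb Z$. Hence $R$ is Gorenstein, with $a$-invariant $-1$.

Fujita's inequality for polarized varieties \cite[(4.2)]{Fuj} gives
$$\dim\operatorname{Bs}|-K_Z|<4+L^4-h^0(L)=1 .$$
So a basis $x_1,\dots,x_4$ of $R_1$ is a regular sequence. Since $L^4=1$, it cuts out one reduced point of $Z$. The ring $R/(x_1,\dots,x_4)$ has depth one, and therefore embeds as a graded subring of $\mathbb C[t]$ containing all large powers of $t$. It is Gorenstein with $a$-invariant $3$. Its semigroup of degrees is thus symmetric with largest gap $3$, and the ring is $\mathbb C[t^2,t^5]$.

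Lifting the generators and the relation, and completing the square, we obtain
$$Z=\{z^2=F_{10}(x_1,\dots,x_4,y)\}\subset\PP(1,1,1,1,2,5).$$
The quotient of $Z$ by $\iota:z\mapsto-z$ is $\PP(1,1,1,1,2)$, whose class group has rank one. As $\varphi$ is small, the class group of $Z$ is $\Pic Y$. Hence $H+\iota^*H$ is a multiple of $L$, and $\iota^*$ exchanges the two sides of $L$.

It follows that $\iota\circ\varphi:Y\to Z$ is the flop of $\varphi$. If $Y$ is Fano, then $\iota$ exchanges the two extremal rays of its nef cone. In either case $Y'\simeq Y$, and under this isomorphism $\psi$ is $\pi$.
\end{proof}

\subsection{The admissible discriminants}

\begin{thm}\label{list}
Let $d$ be admissible and let $X$ be very general in $\CC_d$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $d\in\{14,26,38,42\}$;
\item[\rm(b)] some special nodal surface in $X$ defines a trisecant flop;
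\item[\rm(c)] some special nodal surface in $X$ starts a flopping link to a smooth Fano fourfold not isomorphic to $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (b) or (c). Theorem \ref{main} gives $d\le d(S)\le62$, and Propositions \ref{caseA} and \ref{caseB} exclude $d(S)=62$. The admissible values below $62$ are those in (a).

The converse is known. For $d=14$, the blow-up of a smooth quartic scroll is Fano and is embedded by $|L|$. Its second contraction is Fano's map to a smooth quadric \cite{Fano}, \cite[Theorem 2.2]{BRS}. For $d=26,38,42$, the trisecant flops and the contractions are constructed in \cite{RS2}, with targets $\PP^4$ or a quintic del Pezzo fourfold.
\end{proof}

For comparison with types (A) and (B), the table lists surfaces used in \cite{Fano,RS1,RS2}. All have $\chi=1$. The last four columns are computed from \eqref{chern}, \eqref{numbers}, \eqref{sections} and \eqref{f}.
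$$\begin{array}{l|cccc|cccc}
S & e&g&\kappa&\delta&d(S)&b&h^0(L)&f\\ \hline
\text{quartic scroll} & 4&0&8&0&14&101&27&2\\
\text{quintic del Pezzo} & 5&1&5&0&14&86&24&5\\
\text{septic scroll} & 7&0&8&3&26&29&12&2\\
\text{septic del Pezzo} & 7&1&7&1&26&34&13&1\\
\text{surface of degree }10 & 10&6&-1&0&38&20&9&2\\
\text{conic bundle of degree }9 & 9&2&5&5&42&14&8&2
\end{array}$$

\begin{thebibliography}{KKPY}

\bibitem[BL]{BL} J. Blanc and S. Lamy, \emph{On birational maps from cubic threefolds}, North-West. Eur. J. Math. \textbf{1} (2015), 55--84.

\bibitem[BRS]{BRS} M. Bolognesi, F. Russo and G. Staglian\`o, \emph{Some loci of rational cubic fourfolds}, Math. Ann. \textbf{373} (2019), 165--190.

\bibitem[dCM]{dCM} M. A. de Cataldo and L. Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 759--772.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Vanishing and non vanishing theorems}, Ast\'erisque \textbf{179--180} (1989), 97--112.

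\bibitem[Fan]{Fano} G. Fano, \emph{Sulle forme cubiche dello spazio a cinque dimensioni contenenti rigate razionali del $4^\circ$ ordine}, Comment. Math. Helv. \textbf{15} (1943), 71--80.

\bibitem[Fuj]{Fuj} T. Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.

\bibitem[Gu\'e]{Gue} J. Gu\'er\'e, \emph{On the irrationality of cubic fourfolds}, arXiv:2603.04518.

\bibitem[Has]{Has} B. Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23.

\bibitem[Hwa]{Hwang} J.-M. Hwang, \emph{On the degrees of Fano 4-folds of Picard number 1}, J. Reine Angew. Math. \textbf{556} (2003), 225--235.

\bibitem[KKPY]{KKPY} L. Katzarkov, M. Kontsevich, T. Pantev and T. Y. Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

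\bibitem[KT]{KT} M. Kontsevich and Yu. Tschinkel, \emph{Specialization of birational types}, Invent. Math. \textbf{217} (2019), 415--432.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Nue]{Nuer} H. Nuer, \emph{Unirationality of moduli spaces of special cubic fourfolds and K3 surfaces}, Algebr. Geom. \textbf{4} (2017), 281--289.

\bibitem[OAI]{OAI} OpenAI, \emph{Irrational cubic fourfolds with geometric K3 categories}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[RS1]{RS1} F. Russo and G. Staglian\`o, \emph{Congruences of 5-secant conics and the rationality of some admissible cubic fourfolds}, Duke Math. J. \textbf{168} (2019), 849--865.

\bibitem[RS2]{RS2} F. Russo and G. Staglian\`o, \emph{Trisecant flops, their associated K3 surfaces and the rationality of some cubic fourfolds}, J. Eur. Math. Soc. \textbf{25} (2023), 2435--2482.

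\bibitem[Tak]{Tak} K. Takeuchi, \emph{Some birational maps of Fano 3-folds}, Compositio Math. \textbf{71} (1989), 265--283.

\end{thebibliography}

\end{document}
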